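\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The exact Kolmogorov spectrum of a hierarchical linear cascade model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Richardson's cascade carries energy from large eddies to ever smaller ones. Kalm\'ar-Nagy and Bak represented it by a binary tree of masses and springs, damped at the lowest level. They found numerically that a 20-level tree has the exponent $-5/3$ at the stiffness parameter $\sigma\approx0.4921$. We analyze the energy spectrum rigorously for every $\sigma$ and arbitrarily many levels. For $\sigma>1/2$ it is a power law with exponent $-\log_2(2\sigma)$, with an error bound uniform in the number of levels. For $\sigma=1/2$ the energy spreads over the levels. For $\sigma<1/2$ the spectrum is log-normal, so the fitted value is a finite-size effect. The $-5/3$ law therefore holds over an unbounded range of scales if and only if $\sigma=2^{2/3}$. The power law develops from every large-scale initial state in a time independent of the number of levels. A driven variant of the tree combines a $-5/3$ spectral density with bounded energy and a constant, nonvanishing energy flux.
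\end{abstract}

\section{Introduction}

Energy supplied to a multiscale system is often dissipated far from the scale at which it enters. In turbulence, Richardson \cite{richardson} attributed this transfer to the repeated breakup of eddies. Kolmogorov's theory \cite{kolmogorov} predicts the spectrum
\begin{equation}
\hat E(\kappa)\sim\kappa^{-5/3}
\end{equation}
for wavenumbers $\kappa$ in the inertial range. This range grows without bound as the dissipative scale shrinks, while the exponent stays fixed.

Kalm\'ar-Nagy and Bak \cite{KB} proposed a linear mechanical analogue. It is a binary tree in which the masses are halved and the stiffnesses are multiplied by $\sigma$ from one level to the next. They computed how the energy of the slowest decaying motion is shared among 20 levels, and a fit to the intermediate levels gave the slope $-5/3$ at $\sigma\approx0.4921$. Their computation leaves open whether the model has a power law as the number of levels grows.

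We settle this question for all $\sigma>0$. A power law exists for $\sigma>1/2$, and its exponent is $-5/3$ exactly at $\sigma=2^{2/3}$. At $\sigma=0.4921$ the slope steepens without bound. We also show that the power law holds at finite times, and we give a variant of the tree that sustains an energy flux.

Nonlinear mechanical hierarchies have been simulated by Bak and Kalm\'ar-Nagy \cite{BK}, Chen et al.\ \cite{chen}, and Tuteri and Freitas \cite{tuteri}, who observe a constant flux in a chain of pendula. Rigorous linear cascades were constructed by Mattingly, Suidan and Vanden-Eijnden \cite{MSV} for shell models, and by Apolin\'ario et al.\ \cite{apolinario} for transport in Fourier space. Those results do not cover the mass--spring tree.

Three of our tools are known. The reduction of a symmetric tree to chains is standard \cite{NS}. The link between geometric Jacobi matrices and the Hahn--Exton $q$-Bessel function is treated by \v{S}tampach and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}. Identity \eqref{mult} below is a discrete multiplier identity \cite{komornik}, akin to Dombrowski's formula for Jacobi matrices \cite{dombrowski}.

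\section{Mechanistic turbulence model}

We use the equations of motion of \cite{KB}. Level $l\in\{1,\dots,n\}$ contains the masses numbered $i=2^{l-1},\dots,2^l-1$, and their displacements obey
\begin{equation}\label{tree}
M_l\ddot x_i=K_l(x_{\lfloor i/2\rfloor}-x_i)+K_{l+1}(x_{2i}+x_{2i+1}-2x_i)-2\delta_{l,n}C_{n+1}\dot x_i .
\end{equation}
The ceiling and the ground are fixed: $x_i=0$ for $i=0$ and for $i\ge2^n$.

The level energy $E_l$ is the kinetic energy of level $l$ plus half the potential energy of the springs attached to it. Springs attached to the ceiling or the ground count in full. The total energy is $E=\sum_lE_l$.

\subsection{Model parameters}

The masses, stiffnesses and mass wavenumbers are
\[
M_l=2^{1-l},\qquad K_l=\sigma^{l-1},\qquad \kappa_l=1/M_l=2^{l-1}.
\]
We put $q=2\sigma$ and $p=1/q$. The total stiffness above level $l$ and the total damping are then
\[
k_l=2^{l-1}K_l=q^{l-1},\qquad c=2^nC_{n+1}=g\,q^{n/2}.
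\]
The rule $C_{n+1}=2\sqrt{M_nK_{n+1}}$ of \cite{KB} gives $g=2^{3/2}$. We allow any fixed $g>0$.

The letter $C$ and the symbols $O(\cdot)$ and $\asymp$ refer to positive constants that may depend on the fixed parameters, but never on $n$, $l$ or time.

\subsection{The equivalent chain oscillators}

For $1\le s\le n$, \emph{chain $s$} is the system
\begin{equation}\label{chain}
\ddot z_l=G_l-G_{l+1},\quad s\le l\le n,\qquad F_l=k_l(z_{l-1}-z_l),
\end{equation}
where $z_l=0$ for $l<s$ and for $l=n+1$. Here $G_l=F_l$ for $l\le n$, and $G_{n+1}=F_{n+1}+c\dot z_n$ is the force on the ground. The level energies of a chain are
\begin{equation}\label{level}
E_l=\frac{\dot z_l^2}{2}+(1+\delta_{l,1})\frac{F_l^2}{4k_l}+(1+\delta_{l,n})\frac{F_{l+1}^2}{4k_{l+1}},
\end{equation}
and $\dot E=-c\dot z_n^2$.

\begin{claim}\label{c:split}
The tree \eqref{tree} is the direct sum of one copy of chain $1$ and $2^{s-2}$ copies of chain $s$ for each $s=2,\dots,n$. Each level energy of the tree is the sum of the level energies of these chains.
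\end{claim}

\begin{proof}
For $s=1$, take the pattern $h\equiv1$. For $s\ge2$ and each mass $v$ on level $s-1$, take the pattern $h$ equal to $\pm2^{(s-2)/2}$ on the left and right subtrees below $v$, and zero elsewhere. On level $l$, the $2^{l-1}$ patterns with $s\le l$ are orthogonal and have squared norm $2^{l-1}$. Every displacement therefore has a unique expansion $x_i=\sum_hh(i)z^h_l$, where $l$ is the level of $i$.

Insert one term into \eqref{tree}. The forces on $v$ cancel, and the other equations, multiplied by $2^{l-1}$, become \eqref{chain}. The velocities and spring elongations on each level expand in the same orthogonal patterns, so the energies add.
\end{proof}

In particular, every eigenvalue of chain 1 is an eigenvalue of the tree, for all $\sigma$ and with damping. This inclusion was conjectured in \cite{KB} for $\sigma\ne1/2$.

\section{The eigenvalues of the mechanistic model}

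Let $ze^{\lambda t}$ be a mode of a chain, with $\lambda=\alpha+i\beta$ and Euclidean norm $\|z\|$. We have $z_n\ne0$, since otherwise \eqref{chain} gives $z=0$. Multiplying \eqref{chain} by $\bar z_l$ and summing gives
\[
\lambda^2\|z\|^2+\lambda c|z_n|^2+V=0,\qquad V=\sum_l|F_l|^2/k_l .
\]
A real eigenvalue thus satisfies $\lambda\le-k_{n+1}/c=-q^{n/2}/g$, because $V\ge k_{n+1}|z_n|^2$. A nonreal eigenvalue satisfies
\begin{equation}\label{rayleigh}
-2\alpha=\frac{c|z_n|^2}{\|z\|^2},\qquad|\lambda|^2\|z\|^2=V .
\end{equation}
A \emph{slowest mode} is a mode of the tree for which $\alpha$ is largest.

For any real or complex solution of \eqref{chain}, define
\[
B=\re\sum_{l=s}^n\overline{\dot z_l}\,(G_l+G_{l+1})-\frac c2|\dot z_n|^2 .
\]
Then
\begin{equation}\label{mult}
|G_{n+1}|^2=|F_s|^2+(q-1)\sum_{l=s}^nk_l|\dot z_l|^2-\dot B .
\end{equation}
To see this, differentiate $B$. The terms with $\ddot z_l=G_l-G_{l+1}$ telescope to $|F_s|^2-|G_{n+1}|^2$. In $\re\sum\overline{\dot z_l}(\dot F_l+\dot F_{l+1})$ the products of neighboring velocities cancel, leaving $\sum(k_{l+1}-k_l)|\dot z_l|^2$. The two damper terms cancel each other.

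\subsection{The slowest modes for $\sigma>1/2$}

Write $(a;p)_m=\prod_{i=0}^{m-1}(1-ap^i)$, and define
\begin{equation}\label{f}
f(x)=\sum_{m\ge0}\frac{(-1)^mp^{m(m+1)/2}x^m}{(p;p)_m(p^2;p)_m},\qquad u_l(x)=\frac{p^lf(xp^l)}{1-p}.
\end{equation}
In terms of the Hahn--Exton function, $f(x)=(1-p)x^{-1/2}J_1(\sqrt x;p)$. The zeros of $f$ are positive and simple, and they form an infinite sequence $\xi_1<\xi_2<\cdots$ \cite[Corollary 3.2 and Theorem 3.4]{KS}. Put
\[
W_j=\Big(\sum_{l\ge1}u_l(\xi_j)^2\Big)^{-1},\qquad\rho=\frac{\sqrt q-1}{\sqrt q+1}.
\]

\begin{claim}\label{c:stiff}
Let $q>1$. Then $W_j\ge\rho\xi_j^2$, so $W_*=\min_jW_j$ is attained at finitely many indices. For large $n$, every slowest mode belongs to chain $1$. For one of these indices $j$, its eigenvalue satisfies
\[
\lambda=\pm i\sqrt{\xi_j}+o(1),\qquad\alpha=-\frac g2\big(W_*+o(1)\big)q^{-3n/2}.
\]
With the normalization $F_{n+1}=1$ and with $\Phi=1+g\lambda q^{-n/2}$, we have $\|z\|^{-2}\to W_*$ and
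\begin{equation}\label{static}
z_l=O(q^{-l}),\qquad F_l=\Phi+O(q^{-l}),\qquad1\le l\le n.
\end{equation}
\end{claim}

\begin{proof}
\emph{Step 1: solving from the ground upward.} For any $\lambda$, set $F_{n+1}=1$ and solve recursively
\begin{equation}\label{volterra}
z_l=\sum_{m=l+1}^{n+1}\frac{F_m}{k_m}\quad(0\le l\le n),\qquad F_l=\Phi+\lambda^2\sum_{m=l}^nz_m\quad(1\le l\le n).
\end{equation}
Then $\lambda$ is an eigenvalue of chain $s$ exactly when $z_{s-1}=0$, and the mode is $(z_s,\dots,z_n)$.

Let $\lambda$ lie in a bounded set and put $R_l=\max_{m\ge l}|F_m|$. Then $R_n\le C$ and $|z_l|\le Cq^{-l}R_{l+1}$. Hence $R_l\le(1+Cq^{-l})R_{l+1}$ for $l<n$. The product of these factors converges, which proves \eqref{static} for bounded $\lambda$.

By dominated convergence, every subsequential limit as $n\to\infty$ solves \eqref{volterra} with infinite sums and $\Phi=1$. That system has only one solution with bounded $F$. Indeed, the difference $d$ of two such force sequences obeys $\sup_{m\ge l}|d_m|\le Cq^{-l}\sup_{m>l}|d_m|$, so it vanishes for large $l$ and then for all $l$. Comparing powers of $\lambda^2$ shows that the solution is $z_l=u_l(-\lambda^2)$. Thus $z_l\to u_l(-\lambda^2)$ locally uniformly in $\lambda$, and the norms converge as well.

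\emph{Step 2: slow modes exist.} By Hurwitz's theorem, chain 1 has exactly one eigenvalue near $i\sqrt{\xi_j}$ for each fixed $j$ and large $n$. Since $z_n=q^{-n}$, Eq.~\eqref{rayleigh} gives
\begin{equation}\label{rate}
-\frac2g\,q^{3n/2}\alpha=\|z\|^{-2}\longrightarrow W_j .
\end{equation}
Consequently a slowest mode has $|\alpha|\le Cq^{-3n/2}$. It is nonreal, and its chain components, normalized by $F_{n+1}=1$, satisfy $\|z\|^{-2}\le C$.

\emph{Step 3: slow modes have bounded frequency.} Consider a nonreal mode of chain $s$ and put $S=\sum k_l|z_l|^2\ge\|z\|^2$. Apply the triangle inequality to the vector with entries $\sqrt{k_l}(z_{l-1}-z_l)$. This gives
\begin{equation}\label{hardy}
(\sqrt q-1)^2S\le V=|\lambda|^2\|z\|^2\le(\sqrt q+1)^2S .
\end{equation}
In particular $|\lambda|^2\le4q^n$, so $|G_{n+1}|=|\Phi|\le1+2g$. By the Cauchy--Schwarz inequality,
\[
|B(0)|\le(1+\sqrt q)|\lambda|\sqrt{SV}+\tfrac32c|\lambda|^2|z_n|^2\le C|\lambda|^2S .
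\]
Since $\dot B=2\alpha B$, Eqs.~\eqref{mult} and \eqref{hardy} give, for small $|\alpha|$,
\begin{equation}\label{key}
|\Phi|^2\ge(q-1-C|\alpha|)|\lambda|^2S\ge(\rho-C|\alpha|)\,|\lambda|^4\|z\|^2 .
\end{equation}
For the modes of Step 2, the limit of \eqref{key} is $W_j\ge\rho\xi_j^2$. For a slowest mode, \eqref{key} shows that $\lambda$ is bounded. Then $s$ is bounded too, because \eqref{hardy} gives $|\lambda|^2\ge(\sqrt q-1)^2k_s$.

\emph{Step 4: comparison.} Take a subsequence of slowest chain modes along which $s$ is constant and $-\lambda^2\to x$. Step 1 gives $u_{s-1}(x)=0$, so $x=q^{s-1}\xi_j$ for some $j$. By \eqref{f}, $u_{l+s-1}(x)=p^{s-1}u_l(\xi_j)$. Therefore
\[
-\frac2g\,q^{3n/2}\alpha\longrightarrow q^{2(s-1)}W_j .
\]
By \eqref{rate} this limit is at most $W_*$. Hence $s=1$ and $W_j=W_*$.
\end{proof}

The exponent of the spectrum will not depend on which index minimizes $W_j$. At the Kolmogorov value we can identify it.

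\begin{claim}\label{c:unique}
If $\sigma=2^{2/3}$, then $W_j>W_1$ for all $j\ge2$. For large $n$ the rightmost eigenvalues of the tree therefore form a single simple pair.
\end{claim}

\begin{proof}
Let $\mathcal K_n$ be the stiffness matrix of chain 1, with increasing eigenvalues $x_j^{(n)}$. Deleting its first row and column gives $q\mathcal K_{n-1}$, so $x_{j+1}^{(n)}\ge qx_j^{(n-1)}$ by interlacing. Step 1 above, with $g=0$, gives $x_j^{(n)}\to\xi_j$. Hence $\xi_{j+1}\ge q\xi_j$.

The entire function $f$ has order zero, so $f(x)=\prod_j(1-x/\xi_j)$. It follows that
\[
W_1^{-1/2}\ge u_1(\xi_1)\ge\frac1{q-1}\prod_{j\ge1}(1-p^j)\ge\frac1{q-1}\cdot\frac{1-2p}{1-p}.
\]
The coefficients of $x$ and $x^2$ in \eqref{f} give
\[
\xi_1^{-2}\le\sum_j\xi_j^{-2}=\frac1{(q-1)^2(1-p^2)^2}\cdot\frac{1-p+p^2}{1+p+p^2}.
\]
For $j\ge2$ we have $W_j\ge\rho q^2\xi_1^2$. At $q=2^{5/3}$ these bounds yield
\[
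\frac{W_j}{W_1}\ge\rho\,(q-p)^2\,\frac{1+p+p^2}{1-p+p^2}\Big(\frac{1-2p}{1-p}\Big)^2>0.28\cdot8\cdot1.7\cdot0.53^2>1 .\qedhere
\]
\end{proof}

\subsection{The slowest mode for $\sigma<1/2$}

For $q<1$, the matrices $\mathcal K_n$ are the leading blocks of a compact positive operator on $\ell^2$. Let $\Lambda\ge1+q$ be its largest eigenvalue.

\begin{claim}\label{c:soft}
Let $q<1$. For large $n$ the rightmost eigenvalues form a single simple pair. This pair belongs to chain $1$ and has $|\lambda|^2=\Lambda+O(q^{n/2})$. There is an $l_0$, independent of $n$, such that
\begin{equation}\label{gauss}
\frac{|z_l|}{\|z\|}\asymp q^{l(l-1)/2}\Lambda^{-l},\qquad l_0\le l\le n .
\end{equation}
\end{claim}

\begin{proof}
The largest eigenvalue of $\mathcal K_n$ is $\Lambda-O(q^n)$. The stiffness matrix of chain $s\ge2$ is $q^{s-1}\mathcal K_{n-s+1}$, whose norm is at most $q\Lambda$. By interlacing, the other eigenvalues of $\mathcal K_n$ are also at most $q\Lambda$.

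In the coordinates $(\mathcal K^{1/2}z,\dot z)$, the generator of each chain is a skew-symmetric matrix plus a perturbation of norm $c=gq^{n/2}$. Fix $X$ with $\max(1,q\Lambda)<X<\Lambda$. By the Bauer--Fike theorem and continuity in $c$, exactly one pair of eigenvalues has $|\lambda|^2=\Lambda+O(q^{n/2})$. All others have $|\lambda|^2\le X$.

Normalize $z_n=1$. The mode equation reads
\begin{equation}\label{rec}
k_lz_{l-1}=(\lambda^2+k_l+k_{l+1}+\delta_{l,n}c\lambda)z_l-k_{l+1}z_{l+1}.
\end{equation}
For the distinguished pair, put $z_l=y_l\prod_{m=l+1}^n(\lambda^2/k_m)$. Then $y_n=1$, $y_{n+1}=0$, and
\[
y_{l-1}=\Big(1+\frac{k_l+k_{l+1}+\delta_{l,n}c\lambda}{\lambda^2}\Big)y_l-\frac{k_{l+1}^2}{\lambda^4}\,y_{l+1}.
\]
The corrections are summable. Hence $y_l$ is bounded, and $y_l=1+O(q^l+q^{n/2})$. Choose $l_0$ so that $|y_l-1|\le1/2$ for $l_0\le l\le n$ and large $n$. With $\Pi=\prod_{m=2}^nk_m^{-1}$ we obtain $\|z\|\asymp|z_{l_0}|\asymp\Lambda^n\Pi$, and \eqref{gauss} follows.

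For any other eigenvalue, take absolute values in \eqref{rec} and repeat the estimate with $X$ in place of $\lambda^2$. This gives $|z_l|\le C\prod_{m>l}(X/k_m)$, so $\|z\|\le C\sqrt n\,X^n\Pi$. By \eqref{rayleigh}, these modes decay faster than the distinguished pair if they are nonreal. Real eigenvalues have $|\lambda|\ge q^{n/2}/g$, so they also decay faster.
\end{proof}

\section{The energy spectrum of the mechanistic model}

Following \cite{KB}, take the real motion of a slowest mode and integrate $E_l$ and $E$ over an interval of length $\pi/|\beta|$. The ratio of the two integrals is the energy spectrum $\hat E_l$. Our estimates hold for every slowest mode and every position of the interval.

\subsection{Derivation of the asymptotic spectrum}

Each term of \eqref{level} has the form
\[
\big(\re\zeta e^{\lambda t}\big)^2=\tfrac12|\zeta|^2e^{2\alpha t}+\tfrac12\re\zeta^2e^{2\lambda t}.
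\]
Over the averaging interval, the integral of the second term is at most $|\alpha|/|\lambda|$ times that of the first, in modulus. For a chain mode with small $|\alpha|/|\lambda|$, Eq.~\eqref{rayleigh} therefore gives
\begin{equation}\label{spec}
\hat E_l=\frac{1+O(|\alpha|/|\lambda|)}{2|\lambda|^2\|z\|^2}\Big(|\lambda|^2|z_l|^2+(1+\delta_{l,1})\frac{|F_l|^2}{2k_l}+(1+\delta_{l,n})\frac{|F_{l+1}|^2}{2k_{l+1}}\Big).
\end{equation}
By Claim \ref{c:split}, the spectrum of a tree mode is a convex combination of such spectra.

\begin{claim}\label{c:main}
Fix $\sigma>0$ and $g>0$. For all large $n$ the following hold.
\begin{enumerate}
\item[(a)] If $\sigma>1/2$, there is $A_n\asymp1$ such that
\begin{equation}\label{law}
\hat E_l=A_n\,\kappa_l^{-\log_2(2\sigma)}\big(1+O(q^{-l})\big),\qquad2\le l\le n-1 .
\end{equation}
Moreover $A_n=(1+p)W_j/(4\xi_j)+o(1)$, with $j$ as in Claim \ref{c:stiff}.
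\item[(b)] If $\sigma=1/2$, then $\hat E_l\le C/n$ for all $l$.
\item[(c)] If $\sigma<1/2$, then for $l_0<l\le n$,
\begin{equation}\label{lognormal}
\log_2\hat E_l=-\log_2\Big(\frac1{2\sigma}\Big)(\log_2\kappa_l)^2-2(\log_2\Lambda)\log_2\kappa_l+O(1).
\end{equation}
\end{enumerate}
\end{claim}

\begin{proof}
(a) By \eqref{static}, the bracket in \eqref{spec} equals $\frac12(1+p)|\Phi|^2q^{1-l}+O(q^{-2l})$. Also $q^{1-l}=\kappa_l^{-\log_2q}$. This proves \eqref{law} with
\[
A_n=\frac{(1+p)|\Phi|^2}{4|\lambda|^2\|z\|^2},
\]
and Claim \ref{c:stiff} gives the stated value of $A_n$.

(b) Here $k_l=1$ and $c=g$. Number the masses of a chain $1,\dots,N$, where $N\le n$. Its nonreal modes are $z_l=\sin l\theta$, where
\begin{equation}\label{uniform}
\lambda=2i\sin(\theta/2),\qquad\sin(N+1)\theta=-g\lambda\sin N\theta .
\end{equation}
For $N=n$, Hurwitz's theorem gives a root with $(n+1)\theta\to\pi$. For this root $\|z\|^2\sim n/2$. The identity $(\cos\theta+g\lambda)z_n=-\sin\theta\cos n\theta$ gives $z_n=O(1/n)$. Thus $\alpha=O(n^{-3})$, the known relaxation rate of a uniform chain \cite{piazza}.

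Every slowest chain mode is therefore nonreal and has $|z_N|^2\le Cn^{-3}\|z\|^2$. With $b=\im\theta$, this implies $\sinh^2Nb\le Cn^{-2}\cosh^2Nb$, so $N|b|\le1$. All sines and cosines below are then bounded.

By \eqref{rayleigh}, $|\lambda|^2$ lies between the extreme eigenvalues of $\mathcal K_N$. These are $4\sin^2\frac{\pi}{2N+2}$ and $4\cos^2\frac{\pi}{2N+2}$. Hence $|\lambda|\ge1/(Cn)$ and
\[
|\sin\theta|^2=|\lambda|^2\,|1+\lambda^2/4|\ge1/(Cn^2).
\]
On the other hand, expanding $\sin((N+1)\theta-N\theta)$ and using \eqref{uniform} gives $|\sin\theta|\le C|z_N|$. Together these bounds give $\|z\|^2\ge n/C$.

Finally, $|F_l|=|\lambda\cos(l-\frac12)\theta|\le C|\lambda|$ for $l\le N$, and $|F_{N+1}|=|z_N|\le C/n\le C|\lambda|$. The bracket in \eqref{spec} is at most $C|\lambda|^2$, which proves (b).

(c) By \eqref{gauss}, $|z_l|\asymp k_l|z_{l-1}|$ for $l>l_0$. After enlarging $l_0$, the bracket in \eqref{spec} is comparable to $k_l|z_{l-1}|^2$. Hence $\hat E_l\asymp q^{(l-1)^2}\Lambda^{-2l}$, which is \eqref{lognormal}.
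\end{proof}

\subsection{The energy spectrum at finite times}

For $\sigma>1/2$ the decay time is of order $q^{3n/2}$, so the asymptotic limit is remote in a large tree. The power law appears much earlier. Let $\langle\cdot\rangle$ denote the time average over $[t,t+T]$.

\begin{claim}\label{c:time}
Fix $\sigma>1/2$, $g>0$ and $L\ge1$. There are $T_0,\eta>0$ with the following property. Let $n>L+4$, and let the initial displacements and velocities vanish below level $L$ without all being zero. If $t\ge0$, $T\ge T_0$ and $t+T\le\eta q^{3n/2}$, then
\[
\frac{\langle E_l\rangle}{\langle E\rangle}=A\,\kappa_l^{-\log_2(2\sigma)}\big(1+O(q^{-l})\big),\qquad2\le l\le n-1,
\]
where $A\asymp1$ does not depend on $l$. All constants depend only on $\sigma$, $g$ and $L$.
\end{claim}

\begin{proof}
Only chains with $s\le L$ are excited, and their energies add. It suffices to treat one chain with $E(0)=1$.

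The first four time derivatives of $z$ also solve \eqref{chain}. Their initial data involve only the first $L+4$ levels, so their initial energies are at most $C$. Energy does not increase, so these bounds hold for all times.

For any solution of bounded energy, the Cauchy--Schwarz inequality gives
\[
|z_l|\le\sum_{m>l}|F_m|/k_m\le Cq^{-l/2}.
\]
Applied to $\ddot z$ and $\dot z$, this shows that $\sum|\ddot z_l|\le C$ and $c|\dot z_n|\le C$. The energy also bounds $F_s$. By \eqref{chain}, all $F_l$ and $G_{n+1}$ are bounded, which improves the estimate to $|z_l|\le Cq^{-l}$. The same argument applies to the solutions $\dot z$ and $\ddot z$. Thus
\[
|z_l|+|\dot z_l|+|\ddot z_l|\le Cq^{-l},\qquad F_l=G_{n+1}+O(q^{-l})\quad(s\le l\le n).
\]
Insert this in \eqref{level}. At every instant,
\begin{equation}\label{instant}
E_l=\tfrac14(1+p)\,q^{1-l}G_{n+1}^2+O(q^{-2l}),\qquad2\le l\le n-1 .
\end{equation}
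The levels $l<s\le L$ are covered by enlarging the constant.

It remains to bound $\langle G_{n+1}^2\rangle$ from below. We have $-\dot E=c\dot z_n^2\le Cq^{-3n/2}$, so $1/2\le E\le1$ up to time $\eta q^{3n/2}$ if $\eta$ is small. The virial identity
\[
\frac{d}{dt}\Big(z\cdot\dot z+\frac c2z_n^2\Big)=2\|\dot z\|^2-2E
\]
gives $\langle\|\dot z\|^2\rangle\ge1/2-C/T$. Since $B$ is bounded and $k_l\ge1$, averaging \eqref{mult} gives
\[
\langle G_{n+1}^2\rangle\ge\frac{q-1}2-\frac CT .
\]
Choose $T_0$ large and average \eqref{instant}.
\end{proof}

\subsection{The energy spectrum of a driven model}

The mechanism behind \eqref{law} is that nearly the same force passes through all the lower levels. Level $l$ then stores an energy proportional to $1/k_l$. The associated flux vanishes as $n\to\infty$, whereas a turbulent cascade sustains a finite flux. Two changes to the tree restore this property.

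Take $M_l=\mu^{l-1}$ with $2\mu<1<2\sigma$, and put $m_l=(2\mu)^{l-1}$ and $\kappa_l=1/M_l$. Remove the ground springs, keeping the dampers with a fixed total coefficient $c>0$. Drive the top mass by a stationary force of finite variance. Its spectral measure $\nu$ is assumed to have bounded support and not to be concentrated at zero. A sinusoidal force with random phase is an example. Bars denote stationary means.

\begin{claim}\label{c:driven}
The mean energy flux into each of the levels $2,\dots,n$ equals the mean dissipation rate $\varepsilon_n$. As $n\to\infty$, the rate $\varepsilon_n$ tends to a limit in $(0,\infty)$ and the mean total energy stays bounded. For $2\le l\le n-1$,
\begin{equation}\label{driven}
\bar E_l=\varepsilon_n\Big(\frac{m_l}{2c}+\frac{c(1+p)}{4k_l}\Big)\big(1+O(m_l+k_l^{-1})\big).
\end{equation}
\end{claim}

\begin{proof}
The decomposition of Claim \ref{c:split} still applies, now with chain masses $m_l$ and $G_{n+1}=c\dot z_n$. Free motions decay, because every mode has $z_n\ne0$. The force excites only chain 1.

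At frequency $\omega\ne0$, normalize the velocity amplitudes $v_l$ by $v_n=1$, so that $G_{n+1}=c$. Then
\begin{equation}\label{transfer}
G_l=G_{l+1}+i\omega m_lv_l,\qquad v_{l-1}=v_l+i\omega G_l/k_l,\qquad2\le l\le n .
\end{equation}
Both $\sum m_l$ and $\sum1/k_l$ converge. For $\omega$ in a bounded set, the products of the transfer matrices in \eqref{transfer} are therefore bounded and converge as $n\to\infty$. Summing \eqref{transfer} gives
\begin{equation}\label{plateau}
v_l=1+O(k_l^{-1}),\qquad G_l=c+O(m_l).
\end{equation}
Both steps in \eqref{transfer} preserve the real power, so $\re(G_l\overline{v_l})=c$ for $2\le l\le n$.

The driving amplitude that produces this motion is
\[
Z_n=G_2+i\omega v_1+\frac{v_1}{i\omega}.
\]
It satisfies $\re(Z_n\overline{v_1})=c$, so $|Z_n|\ge1/C$. Since $v_1=1+O(\omega)$, we also have $|\omega Z_n|\ge1/C$.

Stationary means are obtained by integrating against $|Z_n|^{-2}d\nu$. Every flux thus equals
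\[
\varepsilon_n=c\int|Z_n|^{-2}\,d\nu .
\]
For each $\omega\ne0$, $Z_n$ has a finite limit. By dominated convergence, $\varepsilon_n$ has a finite positive limit. Integrating the level energies and using \eqref{plateau} gives \eqref{driven}, together with the bound $\bar E_n\le C(m_n+k_n^{-1})$. The bound on $|\omega Z_n|$ controls the energy of the ceiling spring, including a static component of the force. Hence the total energy is bounded.
\end{proof}

\subsection{Results}

Say that the model of \cite{KB} has an \emph{unbounded Kolmogorov range} if there is a fixed $l_1$ such that $\hat E_l\asymp\kappa_l^{-5/3}$ for $l_1\le l\le n-l_1$ and all large $n$.

\begin{claim}
For every $g>0$, the model has an unbounded Kolmogorov range if and only if $\sigma=2^{2/3}$. At this value, uniformly for $2\le l\le n-1$,
\[
\hat E_l=A_n\,\kappa_l^{-5/3}\big(1+O(\kappa_l^{-5/3})\big),\qquad A_n\longrightarrow\frac{(1+2^{-5/3})W_1}{4\xi_1}.
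\]
The limiting constant does not depend on the damping.
\end{claim}

\begin{proof}
Parts (b) and (c) of Claim \ref{c:main} exclude $\sigma\le1/2$. Part (a) leaves only $\log_2(2\sigma)=5/3$. Claim \ref{c:unique} identifies the constant.
\end{proof}

At $\sigma=0.4921$, Eq.~\eqref{lognormal} shows that the local slope $\log_2(\hat E_{l+1}/\hat E_l)$ tends to $-\infty$ with $l$. The coefficient of the quadratic term is only about $-0.023$, which is consistent with a nearly straight plot over 20 levels. The largest parameter whose spectrum is plotted in \cite{KB} is $\sigma=0.52$. There $q^{20}\approx2.2$, so the separation of stiffness scales behind \eqref{law} has not yet developed.

As in \cite{KB}, we have compared the level energies themselves with $\kappa^{-5/3}$. One may instead compare the spectral density $\hat E_l/(\kappa_{l+1}-\kappa_l)$, as is usual in hydrodynamics. Claim \ref{c:main} then selects the unique value $\sigma=2^{-1/3}$.

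In the driven model, take $\mu=1/8$ and $\sigma=2$. The damping rule $C_{n+1}=2\sqrt{M_nK_{n+1}}$ of \cite{KB} then gives $c=2^{5/2}$ for every $n$, as Claim \ref{c:driven} requires. Since $m_l=k_l^{-1}=\kappa_l^{-2/3}$, we obtain
\[
\frac{\bar E_l}{\kappa_{l+1}-\kappa_l}=\frac{\varepsilon_n}{7}\Big(\frac1{2c}+\frac{5c}{16}\Big)\kappa_l^{-5/3}\big(1+O(\kappa_l^{-2/3})\big),\qquad\sqrt{K_l/M_l}=\kappa_l^{2/3}.
\]
This tree has Kolmogorov's spectral density, Kolmogorov's scaling of local frequencies, and a constant nonvanishing flux. Because it is linear, its spectrum is proportional to $\varepsilon_n$ rather than to $\varepsilon_n^{2/3}$.

\section{Conclusions}

The hierarchical linear cascade model has three regimes, separated by $\sigma=1/2$. Above this value the spectrum is a power law with exponent $-\log_2(2\sigma)$, and $\sigma=2^{2/3}$ is the only parameter with an unbounded Kolmogorov range. The law holds in the asymptotic limit, and it is also reached in bounded time from every large-scale initial state. Below $\sigma=1/2$ the spectrum is log-normal. With a different mass ratio and no ground springs, the driven tree carries a constant flux with a $-5/3$ spectral density.

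Two points remain open. We have shown that the fundamental mode is the slowest one only at $\sigma=2^{2/3}$; at other $\sigma>1/2$ the choice of mode affects the prefactor but not the exponent. We have also not described the crossover between the time range of Claim \ref{c:time} and the asymptotic limit.

\end{document}
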